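\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\OO{\mathcal{O}}
\newcommand\EE{\mathcal{E}}
\newcommand\tp[1]{\,{}^{t}#1}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theor}[defin]{Theorem}
\newtheorem{lemm}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}

\begin{document}

\title{On a theorem of Bijakowski and Hernandez:\\ a short proof for the Pappas--Rapoport model in the (AR) case}
\author{Claude}
\date{Autonomous unpublished manuscript}
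\maketitle

\section{Introduction}

Many arithmetic questions about a Shimura variety concern its reduction modulo a prime $p$, and so require an integral model. For varieties of P.E.L. type, one tries to get such a model by posing the moduli problem over a ring of integers. This works well at unramified primes (see \cite{Lan}). At a ramified prime, Pappas (\cite{Pa}) found that the result need not be flat, and Pappas and Rapoport (\cite{PR}) proposed to refine the problem with a filtration of the Hodge bundle. We consider their model in the case called (AR), where the group is unitary and $p$ ramifies in the quadratic extension. It was described by Kr\"amer (\cite{Kr}) in signature $(1,n)$, and by Bijakowski and Hernandez (\cite{BH}) in any signature. This note gives a simpler proof of the main theorem of \cite{BH}.

Here is the statement. Fix an imaginary quadratic field $F$, a prime $p$ ramified in $F$, and integers $1\leq a\leq b$. Write $\OO$ for the ring of integers of $F\otimes\QQ_p$ and $\pi$ for a uniformizer. Denote by $Y$ the Pappas--Rapoport model of signature $(a,b)$ over $\OO$, and by $X$ its special fiber. The Hodge bundle $\omega$ has two subbundles $\omega_1,\omega_2$, of ranks $a$ and $b$ (see Section \ref{sect:def}). The stratum $X_{h,\ell}\subseteq X$ is the locus where $\pi\cdot\omega$ has dimension $h$ and $\omega_1\cap\omega_2$ has dimension $\ell$.

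\begin{theor}[{\cite[Theorem 1.1]{BH}}]\label{thm:main}
Let $p$ be odd. For $0\leq h\leq\ell\leq a$, the scheme $X_{h,\ell}$ is nonempty and smooth, of pure dimension $ab-\frac{(\ell-h)(\ell-h+1)}{2}$, and
\[ \overline{X_{h,\ell}}=\coprod_{0\leq h'\leq h\leq\ell\leq\ell'\leq a}X_{h',\ell'}. \]
The smooth locus of $X$ is $\bigcup_{h=0}^a X_{h,h}$, so $X$ is singular. The scheme $Y$ is normal and $\OO$-flat, and $X$ is reduced and Cohen--Macaulay.
\end{theor}

The proof in \cite{BH} consists of four separate arguments. The closure relations come from deformations of $p$-divisible groups over $k[[t]]$, built with displays. The dimensions come from a tower of Grassmannians, and the singular points from an obstruction to lifting. For the last assertion, the local rings along $X_{0,a}$ are related to those of
\[ M=\{(Z,T)\text{ symmetric } a\times a \text{ matrices}\mid ZT=2\pi\cdot 1_a\}, \]
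and the properties of $M$, which are the hard part, are quoted from Chai--Norman (\cite{CN}) and Deligne--Pappas (\cite{DP}).

We proceed as follows. In Section \ref{sect:model}, one computation shows that $M$ is a smooth chart for $Y$ at \emph{every} point, with $h=\rk Z$ and $\ell=a-\rk T$. The assertions on the strata can then be read off from diagonal matrices. In Section \ref{sect:rings}, we prove the properties of $M$ directly. Substituting $Z=U\tp U$ and $T=V\tp V$ and taking leading terms, we deduce reducedness from the fact that the Pl\"ucker relations are quadratic. Flatness follows at once. The Cohen--Macaulay property comes from a single polynomial, the product of the leading principal minors of $ZT-t$. Besides standard facts on abelian schemes, including Grothendieck--Messing theory, we use only basic commutative algebra.

Let us situate the ingredients. Our chart extends the computations of \cite{Pa}, \cite{Kr} and \cite{BH}. The scheme $M$ is also a chart of a Siegel local model. As such it has been studied by means of Hodge algebras (\cite{CN}), resolutions (\cite{Fa}) and affine flag varieties (\cite{Go}), and it falls under the general theorems of \cite{HR} and \cite{HSY}. None of these results is used here. Our leading terms are a form of the filtration by products of minors that goes back to \cite{DCP}; see \cite{Lo} for the use of good filtrations to find defining equations. The Frobenius argument follows the method of Fedder, Hochster--Huneke and Glassbrenner (\cite{Fe}, \cite{HH}, \cite{Gl}). Its closest precedent known to us is the treatment of varieties of complexes by Pandey, Tarasova and Walther (\cite{PTW}), and the weights $ij$ that we use appear for those varieties in \cite[\S 6.3]{Reg}. What we add is the uniform chart, and the way these tools are applied to $M$.

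\section{The model and its special fiber}\label{sect:model}

From now on $p$ is odd, $k=\overline{\mathbb F}_p$, $m=a+b$ and $c=\frac{a(a+1)}2$.

\subsection{Definition of the model}\label{sect:def}

We choose $\pi$ with $\overline\pi=-\pi$. Its action through the endomorphisms of an abelian scheme is written $\Pi$, to distinguish it from the scalar $\pi$. Another uniformizer would give the same objects, since $\Pi-\pi$ and $\Pi-\overline\pi$ would only change by a unit. Fix a hermitian $O_F$-lattice $\Lambda$ of signature $(a,b)$, self-dual at $p$.

\begin{defin}
The $\OO$-scheme $Y$ classifies the tuples $(A,\lambda,\iota,\eta,\omega_1)$ made of
\begin{itemize}
\item an abelian scheme $A$ of dimension $m$, with a polarization $\lambda$ of degree prime to $p$;
\item an action $\iota$ of $O_F$ on $A$, on which the Rosati involution induces the conjugation;
\item a level structure $\eta$ of type $\Lambda$ away from $p$, for a sufficiently small level;
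\item a subbundle $\omega_1$ of rank $a$ of $\omega=\omega_A$, with $(\Pi-\pi)\omega_1=0$ and $(\Pi+\pi)\omega\subseteq\omega_1$.
\end{itemize}
\end{defin}

Recall that $\EE=H^1_{dR}(A)$ is locally free of rank $m$ over $\OO_Y\otimes O_F$. It carries a perfect alternating pairing with $\langle\Pi x,y\rangle=-\langle x,\Pi y\rangle$. The subbundles $\omega$ and $\ker(\Pi\mp\pi)=(\Pi\pm\pi)\EE$ are Lagrangian.

\begin{defin}
Set $\omega_2=((\Pi+\pi)^{-1}\omega_1)^\perp$. Let $X_{h,\ell}$ be the locus in $X$ where $\Pi:\omega\to\EE$ has rank $h$ and $\omega_1\to\EE/\omega_2$ has rank $a-\ell$. Let $M_{h,\ell}$ be the locus in the special fiber of $M$ where $\rk Z=h$ and $\rk T=a-\ell$.
\end{defin}

These loci get their scheme structure from minors. They will turn out to be smooth, so this is also their reduced structure.

\subsection{Deformations and a matrix equation}

We use Grothendieck--Messing theory in the following form (\cite{Me}; see also \cite[Chapter 2]{Lan}). Let $R'\to R$ be a surjection of Artin local $\OO$-algebras with square-zero kernel, and let $(A,\lambda,\iota,\eta)$ be given over $R$. Then $(\EE,\Pi,\langle\,,\rangle)$ lifts canonically to $R'$, and the lifts of $(A,\lambda,\iota,\eta)$ correspond bijectively to the $\Pi$-stable Lagrangian lifts of $\omega$.

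\begin{prop}\label{prop:chart}
There are smooth morphisms of $\OO$-schemes
\[ Y\xleftarrow{\ \alpha\ }\widetilde Y\xrightarrow{\ \beta\ }M, \]
of relative dimensions $m^2+a^2$ and $m^2+ma-c$ respectively, such that $\alpha$ is surjective and $\alpha^{-1}(X_{h,\ell})=\beta^{-1}(M_{h,\ell})$ for all $h,\ell$.
\end{prop}

\begin{proof}
Let $L$ be a Lagrangian with $\EE=L\oplus\Pi L$. Then $\Pi L$ is Lagrangian, and $\langle\Pi x,y\rangle$ is a perfect symmetric form on $L$. Call \emph{frame} such an $L$ together with an orthonormal basis. Frames form a smooth scheme of relative dimension $\frac{m(m+1)}2+\frac{m(m-1)}2=m^2$.

Let $\alpha:\widetilde Y\to Y$ classify a frame with $L$ transverse to $\omega$, and a basis of $\omega_1$. It is smooth of relative dimension $m^2+a^2$. At a geometric point of $Y$, a general Lagrangian $L$ is transverse to $\omega$ and to both $\ker(\Pi\pm\pi)$. Then $(\Pi+\pi)L=\ker(\Pi-\pi)$ is a complement of $L$, so $\EE=L\oplus\Pi L$. Hence $\alpha$ is surjective.

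Given a frame over a ring $R$, identify $L$ with $R^m$. The Lagrangians transverse to $L$, and the rank $a$ subbundles of $\ker(\Pi-\pi)$ equipped with a basis, are uniquely written
\[ \omega=\{(\Pi-\pi)x+Nx\mid x\in L\},\qquad \omega_1=(\Pi+\pi)BR^a. \]
Here $N$ is a symmetric $m\times m$ matrix, and $B$ is an $m\times a$ matrix of rank $a$ at every point. We have $(\Pi+\pi)\omega=(\Pi+\pi)NL$. So $(\Pi+\pi)\omega\subseteq\omega_1$ means that $\im N\subseteq\im B$, that is,
\[ N=BZ\tp B\quad\text{for a unique symmetric $a\times a$ matrix $Z$}. \]
Next, $\omega_1\subseteq\omega$ means that $NB=2\pi B$, that is,
\[ ZT=2\pi\cdot 1_a,\qquad\text{where }T=\tp B B. \]
Let $M'$ be the scheme of such pairs $(Z,B)$. We define $\beta$ as the composite $\widetilde Y\to M'\to M$.

The two inclusions just considered force $\omega$ to be $\Pi$-stable. By Grothendieck--Messing theory, lifting a point of $\widetilde Y$ along $R'\to R$ therefore amounts to lifting the frame and, independently, the point $(Z,B)$ of $M'$. So $\widetilde Y\to M'$ is smooth of relative dimension $m^2$. The map $M'\to M$ is a base change of $B\mapsto\tp BB$. Its differential $H\mapsto\tp BH+\tp HB$ reaches all symmetric matrices, because $\tp B$ is surjective and $2$ is invertible. So $M'\to M$ is smooth of relative dimension $ma-c$.

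Finally, in the special fiber, $\Pi\omega=\Pi BZR^a$ and $\omega_2=(BR^a\oplus\Pi L)^\perp=\Pi\ker(\tp B)$. Thus, up to split injections and surjections, the maps $\Pi:\omega\to\EE$ and $\omega_1\to\EE/\omega_2$ are $Z$ and $T$.
\end{proof}

\subsection{Closure relations and dimension of the strata}

The group $\GL_a$ acts on $M$ by $(Z,T)\mapsto(gZ\tp g,\tp g^{-1}Tg^{-1})$. Given a $k$-point, first bring $T$ to the form $\diag(0_\ell,1_{a-\ell})$. Then $ZT=0$ confines $Z$ to the upper left $\ell\times\ell$ block, where we diagonalize it. So $M_{h,\ell}$ is empty unless $h\leq\ell$, and in that case $M_{h,\ell}(k)$ is the orbit of
\begin{equation}\label{eq:normal}
Z=\diag(1_h,0_{\ell-h},0_{a-\ell}),\qquad T=\diag(0_h,0_{\ell-h},1_{a-\ell}).
\end{equation}

\begin{prop}\label{prop:closure}
For $h\leq\ell$, the closure of $X_{h,\ell}$ is the union of the $X_{h',\ell'}$ with $h'\leq h$ and $\ell'\geq\ell$.
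\end{prop}

\begin{proof}
Inverse images under the open maps $\alpha,\beta$ commute with closures, so we may work on $M$. Ranks can only drop under specialization. Conversely, multiply the diagonal entries $h'+1,\dots,h$ of $Z$ and $\ell+1,\dots,\ell'$ of $T$ in \eqref{eq:normal} by a parameter. This gives a curve in $M_{h,\ell}$ whose limit at $0$ lies in the orbit $M_{h',\ell'}$.
\end{proof}

\begin{prop}\label{prop:strata}
For $0\leq h\leq\ell\leq a$, the scheme $X_{h,\ell}$ is nonempty and smooth, of pure dimension $ab-\frac{(\ell-h)(\ell-h+1)}2$.
\end{prop}

\begin{proof}
Among the symmetric matrices of a given size, those of corank $d$ form a smooth subscheme of codimension $\frac{d(d+1)}2$, locally cut out by a Schur complement. Over the scheme of those $T$ with corank $\ell$, the equation $ZT=0$ says that $Z=KZ'\tp K$, where $K$ is a local basis of $\ker T$ and $Z'$ is any symmetric $\ell\times\ell$ matrix. These pairs $(Z,T)$ thus form a vector bundle of total dimension $c$, in which $M_{h,\ell}$ is the locus where $Z'$ has corank $\ell-h$. So $M_{h,\ell}$ is smooth of pure dimension $c-\frac{(\ell-h)(\ell-h+1)}2$. By Proposition \ref{prop:chart}, passing to $X_{h,\ell}$ preserves smoothness and adds $ab-c$ to the dimension.

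By Proposition \ref{prop:closure}, it remains to find one point of $X_{0,a}$. We take the same one as \cite{BH}. An orthogonal basis of $\Lambda\otimes\ZZ_{(p)}$ gives a complex point of the Shimura variety whose abelian variety is, up to an $O_F$-linear isogeny of degree prime to $p$, a product of elliptic curves with multiplication by $O_F$. These are defined over a number field and have potentially good reduction. We obtain $(A,\lambda,\iota,\eta)$ over $k$ such that $\omega$ is a sum of $\Pi$-stable lines. As $\Pi^2=0$, we get $\Pi\omega=0$, so $\omega=\Pi\EE$. Choose a frame, and a matrix $B$ of rank $a$ with $\tp BB=0$, which exists since $2a\leq m$. Then $\omega_1=\Pi Bk^a$ defines a point with $Z=T=0$.
\end{proof}

\section{Local rings}\label{sect:rings}

\subsection{A remark on flag minors}

Let $U=(u_{ij})$ be an $a\times a$ matrix of indeterminates, with columns $u_1,\dots,u_a$. For a set $I$ of $r\geq1$ rows, the \emph{flag minor} $U_I$, of \emph{size} $r$, is the minor on the rows $I$ and the first $r$ columns. Let $P_r$ be the $k$-vector space with basis the flag minors of size $r$. Say that $G\in k[U]$ is \emph{invariant} if it is fixed by all the substitutions $u_j\mapsto u_j+\gamma u_i$, with $i<j$ and $\gamma\in k$. The next lemma is classical (compare \cite[Chapters 8 and 9]{Fu}). We include a proof for completeness.

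\begin{lemm}\label{lem:flag}
\begin{enumerate}
\item Every invariant is a polynomial in the flag minors.
\item The kernel of the product map $P_{r_1}\otimes\dots\otimes P_{r_n}\to k[U]$ is spanned by quadratic relations. By this we mean the tensors that have an element of $\ker(P_{r_i}\otimes P_{r_j}\to k[U])$ in two positions $i,j$, and flag minors in the others.
\end{enumerate}
\end{lemm}

\begin{proof}
Use the lexicographic monomial order in which $u_{ij}$ increases lexicographically with $(i,j)$. For $I=\{i_1<\dots<i_r\}$, the leading monomial of $U_I$ is $u_{i_11}\cdots u_{i_rr}$. Write a product of flag minors as a tableau whose columns are the sets $I$, by decreasing size. The exponent $n_{ij}$ of $u_{ij}$ in its leading monomial counts the entries $i$ in row $j$. Call the product \emph{standard} if the rows are weakly increasing. The standard products have distinct leading monomials, which are exactly those satisfying
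\begin{equation}\label{eq:standard}
\sum_{i'\leq i}n_{i',j+1}\leq\sum_{i'<i}n_{i'j}\qquad(i\leq a,\ j<a).
\end{equation}

(1) By induction on the leading monomial $\mu$ of an invariant $G$, it suffices to check that $\mu$ satisfies \eqref{eq:standard}. Fix $i,j$. View $G$ as a polynomial in the rows $>i$ of $U$. Its leading coefficient is invariant, since the substitutions only add smaller monomials. We may therefore assume that $G$ involves only the rows $\leq i$, and also that it is homogeneous in the columns, of degrees $d_1,\dots,d_a$. Then \eqref{eq:standard} reads $n_{ij}\leq d_j-d_{j+1}$. Displaying only the columns $j$ and $j+1$, invariance gives
\[ G(u_j+\gamma u_{j+1},\,u_{j+1})=G(u_j+\gamma u_{j+1},\,-\gamma^{-1}u_j). \]
The right side has degree at most $d_j-d_{j+1}$ in $\gamma$. The left side contains the monomial $(\gamma u_{i,j+1}/u_{ij})^{n_{ij}}\mu$, because any monomial other than $\mu$ that could produce it is larger than $\mu$.

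(2) By the above, a product of two flag minors is the standard product obtained by sorting each row, plus a combination of standard products with smaller leading monomials. Applied to adjacent columns, these relations sort the rows of any tableau, up to terms with smaller leading monomials. So the standard products span the tensor product modulo quadratic relations, and they are linearly independent in $k[U]$.
\end{proof}

\subsection{The special fiber is reduced}

Let $Z,T$ now be symmetric matrices of indeterminates, and write $Z_{I,I'}$, $T_{J,J'}$ for their minors. Let $\mathfrak a\subseteq k[Z,T]$ be the ideal generated by the entries of $ZT$. Let $V$ be a second matrix like $U$, with columns $v_j$. An \emph{incidence form} of sizes $(r,s)$ is a polynomial
\[ \rho=\sum_{|I|=r,\ |J|=s}\gamma_{IJ}U_IV_J\qquad(\gamma_{IJ}\in k) \]
which vanishes whenever $u_1,\dots,u_r$ are orthogonal to $v_1,\dots,v_s$ for the dot product of $k^a$.

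\begin{lemm}\label{lem:incidence}
If $\rho$ is an incidence form, then $\sum\gamma_{IJ}Z_{I,I'}T_{J,J'}\in\mathfrak a$ for all $I',J'$ of sizes $r,s$. If $r+s>a$, every product $U_IV_J$ is an incidence form.
\end{lemm}

\begin{proof}
Let $\mathfrak b$ be the ideal generated by the $u_i\cdot v_j$ with $i\leq r$ and $j\leq s$. It suffices to show that $\rho\in\mathfrak b$, for we can then substitute the columns $I'$ of $Z$ for the $u_i$, and the columns $J'$ of $T$ for the $v_j$.

Suppose that $r+s>a$. Complete the $u_i$ and the $v_j$ by coordinate vectors into square matrices $U',V'$ of determinants $\pm U_I$ and $\pm V_J$. Modulo $\mathfrak b$, the matrix $\tp U'V'$ has a zero block of size $r\times s$, so its determinant vanishes. Thus $U_IV_J\in\mathfrak b$.

Suppose that $r+s\leq a$. The part of the zero set of $\mathfrak b$ where $u_1,\dots,u_r$ have rank $r-n$ has codimension $n(a-r+n)+(r-n)s$. For $n>0$ this exceeds the number $rs$ of equations. For $n=0$ the equations have independent differentials. So $\mathfrak b$ defines a generically smooth complete intersection. It is therefore radical, and contains $\rho$.
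\end{proof}

\begin{prop}\label{prop:reduced}
The ideal $\mathfrak a$ is radical.
\end{prop}

\begin{proof}
For $0\neq f\in k[Z,T]$, set $f^*=f(U\tp U,V\tp V)$. This is nonzero, as every symmetric matrix over $k$ has the form $U\tp U$. Grade $k[U,V]$ by the degrees in the columns $u_1,\dots,u_a,v_1,\dots,v_a$, and order these multidegrees lexicographically. Let $\ini(f)$ be the highest component of $f^*$. It is multiplicative in $f$, and the Cauchy--Binet formula gives
\begin{equation}\label{eq:initial}
\ini(Z_{I,I'})=U_IU_{I'},\qquad \ini(T_{J,J'})=V_JV_{J'}.
\end{equation}
Let $0\neq f\in\sqrt{\mathfrak a}$ and $G=\ini(f)$. We will find $f'\in\mathfrak a$ with $\ini(f')=G$. Induction on the multidegree, applied to $f-f'$, then shows that $f\in\mathfrak a$.

\medskip
\emph{Step 1: $G$ is a combination of products of flag minors, each having an even number of factors $U_I$, and of factors $V_J$, of every size.}
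Give the columns strictly decreasing integer weights $w_1,\dots,w_{2a}$ for which $G$ is the part of $f^*$ of highest weight. If the $i$-th column is multiplied by $\tau^{-w_i}$ for all $i$, then $G$ is the coefficient of the lowest power of $\tau$ in $f^*$. For $i<j\leq a$ and $\gamma\in k$, put $y=\gamma\tau^{w_i-w_j}$ and $x=\sqrt{1-y^2}\in1+\tau k[[\tau]]$. The rotation $(u,u')\mapsto(xu-yu',yu+xu')$ of the columns $i,j$ does not change $U\tp U$, and it sends
\[ (\tau^{-w_i}u_i,\ \tau^{-w_j}u_j)\quad\text{to}\quad\big(\tau^{-w_i}(u_i+O(\tau)),\ \tau^{-w_j}(u_j+\gamma u_i+O(\tau))\big). \]
Comparing lowest coefficients, we see that $G$ is invariant in $U$. The same holds in $V$, so Lemma \ref{lem:flag}(1) applies. The degrees of $G$ in the columns are even, since changing the sign of a column fixes $f^*$. The numbers of factors of each size are the successive differences of these degrees.

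\medskip
\emph{Step 2: $G$ is a sum of terms of its own multidegree, each the product of an incidence form and of flag minors.}
Let $r$ and $s$ be the largest sizes of the $U_I$ and of the $V_J$ in $G$. Assume that $u_1,\dots,u_r$ are orthogonal to $v_1,\dots,v_s$, and set the other columns, on which $G$ does not depend, equal to $0$. Then $\tp UV=0$, so $f^*$ vanishes. This remains true after scaling the columns, so $G$ vanishes too. In particular $r,s\geq1$.

If $r+s>a$, every product in $G$ has an incidence form as a factor, by Lemma \ref{lem:incidence}. Suppose that $r+s\leq a$. Then $G$ vanishes when $v_a,\dots,v_1$ is the dual basis of $u_1,\dots,u_a$. For such a pair with $\det U=1$, Jacobi's formula for the minors of an inverse gives $V_J=\pm U_{J^c}$, where $J^c$ is the complement of $J$ and the sign depends only on $J$. Write $G$ as the image of a tensor of flag minors, and replace each $V_J$ in this tensor by $\pm U_{J^c}$. By homogeneity we get an element of the kernel considered in Lemma \ref{lem:flag}(2). Expand it into quadratic relations, and undo the replacement in the same tensor positions.

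This expresses $G$ as a sum of terms $\rho\cdot(\text{flag minors})$, where $\rho$ is bilinear in flag minors and vanishes on all pairs of dual bases. If $\rho$ involves only $U$, or only $V$, it is zero. Otherwise it is an incidence form. Indeed, consider two mutually orthogonal families of vectors. Either one of them is dependent, and its maximal minors vanish, or they extend to a pair of dual bases as above.

\medskip
\emph{Step 3: lifting.}
By the parity found in Step 1, each term of Step 2 can be written
\[ \Big(\sum\gamma_{IJ}U_IV_J\Big)U_{I'}V_{J'}\prod_i(U_{I_i}U_{I_i'})\prod_j(V_{J_j}V_{J_j'}), \]
where each primed set has the same size as the unprimed one. By \eqref{eq:initial}, this is the highest component attached to
\[ \Big(\sum\gamma_{IJ}Z_{I,I'}T_{J,J'}\Big)\prod_iZ_{I_i,I_i'}\prod_jT_{J_j,J_j'}, \]
which lies in $\mathfrak a$ by Lemma \ref{lem:incidence}. The sum of these elements is the required $f'$.
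\end{proof}

\subsection{Flatness and the Cohen--Macaulay property}

\begin{prop}\label{prop:flat}
Let $(D,\varpi)$ be either $(W(k)\otimes_{\ZZ_p}\OO,\,2\pi)$ or $(k[t],\,t)$. Then $\varpi$ is not a zero divisor in $D[Z,T]/(ZT-\varpi\cdot1_a)$. In particular, $M$ is $\OO$-flat.
\end{prop}

\begin{proof}
The point \eqref{eq:normal} lifts to the domain $D[\sqrt\varpi]$: take $Z=\diag(1_h,\sqrt\varpi\,1_{\ell-h},\varpi1_{a-\ell})$ and $T=\varpi Z^{-1}$. As $\GL_a(D)\to\GL_a(k)$ is onto, every point of $M(k)$ lifts. Let $\mathfrak n$ be the ideal of elements killed by a power of $\varpi$. They vanish at all these lifts, hence on $M(k)$, so they are divisible by $\varpi$ by Proposition \ref{prop:reduced}. Thus $\mathfrak n=\varpi\mathfrak n$. Since $\mathfrak n$ is finitely generated, a power of $\varpi$ kills it, and $\mathfrak n=0$.
\end{proof}

\begin{prop}\label{prop:CM}
The ring $k[Z,T]/\mathfrak a$ is Cohen--Macaulay.
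\end{prop}

\begin{proof}
Let $S=k[Z,T,t]$, let $\mathfrak p$ be the ideal generated by the entries of $ZT-t\cdot1_a$, and let $C=S/\mathfrak p$. As $t$ is not a zero divisor in $C$, it suffices to show that $C$ is Cohen--Macaulay. The ring $C[1/t]=k[Z,t,1/(t\det Z)]$ is a regular domain of dimension $c+1$. So $\mathfrak p$ is a prime of height $c$.

Let $\delta$ be the product of the $a$ leading principal minors of $ZT-t\cdot1_a$. It lies in $\mathfrak p^{1+\dots+a}=\mathfrak p^c$. Give $Z_{ij}$ and $T_{ij}$ the weight $ij$, and $t$ the weight $0$. By Cauchy--Binet, the terms without $t$ in the minor of size $r$ are the $\pm\prod_{i\leq r}Z_{i,\sigma(i)}T_{i,\sigma'(i)}$, where $\sigma,\sigma'$ are injections with the same image. The rearrangement inequality shows that the weight is largest exactly for $\sigma(i)=\sigma'(i)=a-r+i$. The terms with $t$ come from smaller principal minors of $ZT$ and have lower weight. Multiplying over $r$, we find that $t\delta$ has a unique term of highest weight, namely the product $\mu$ of all the variables of $S$.

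Let $q$ be a power of $p$. The monomials with exponents $<q$ form a basis of $S$ over its subring of $q$-th powers. Let $\Tr(f)$ be the $q$-th root of the coordinate of $f$ on $\mu^{q-1}$, and put $\phi(f)=\Tr(\delta^{q-1}f)$. The only monomial of $(t\delta)^{q-1}$ divisible by $\mu^{q-1}$ is $\mu^{q-1}$ itself, by weight. Hence
\[ \phi(g^qf)=g\,\phi(f),\qquad \phi(t^{q-1})=1. \]
The map $\Tr$ extends to the regular local ring $S_{\mathfrak p}$, whose maximal ideal has $c$ generators $y_1,\dots,y_c$. We have
\[ \delta^{q-1}\mathfrak p\subseteq\mathfrak p^{c(q-1)+1}\subseteq(y_1^q,\dots,y_c^q)S_{\mathfrak p}, \]
so $\phi(\mathfrak p)\subseteq\mathfrak pS_{\mathfrak p}\cap S=\mathfrak p$. Write $C_q$ for $C$ viewed as a $C$-module through the $q$-th power map. We have factored the identity of $C$ into $C$-linear maps
\begin{equation}\label{eq:split}
C\xrightarrow{\ f\mapsto f^q\ }C_q\xrightarrow{\ t^{q-1}\ }C_q\xrightarrow{\ \phi\ }C,
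\end{equation}
the middle one being multiplication by $t^{q-1}$ in the ring $C$.

Let $\mathfrak m$ be a maximal ideal of $C$, and let $i\leq c$. By local duality, $H^i_{\mathfrak m}(C)$ is the Matlis dual of $\Ext_S^{2c+1-i}(C,S)_{\mathfrak m}$. This finitely generated module is killed by a power of $t$, because $C[1/t]$ is regular of codimension $c<2c+1-i$. Now $H^i_{\mathfrak m}(C_q)=H^i_{\mathfrak m}(C)$ as groups. So for large $q$ the middle map of \eqref{eq:split} is zero on $H^i_{\mathfrak m}$. Therefore $H^i_{\mathfrak m}(C)=0$ for all $i<\dim C$.
\end{proof}

\subsection{Normality and the smooth locus}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assertions on the strata are Propositions \ref{prop:closure} and \ref{prop:strata}. By Propositions \ref{prop:reduced}, \ref{prop:flat} and \ref{prop:CM}, the scheme $M$ is flat, with reduced Cohen--Macaulay special fiber. Its generic fiber is the smooth scheme of invertible symmetric matrices. Proposition \ref{prop:chart} transfers these properties to $Y$. It follows that $Y$ is Cohen--Macaulay, and regular both on its generic fiber and at the generic points of $X$. By Serre's criterion it is normal.

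The stratum $X_{h,h}$ is open, being the locus where $\dim\Pi\omega\geq h$ and $\dim\omega_1\cap\omega_2\leq h$. It is smooth and $X$ is reduced, so it lies in the smooth locus of $X$. If $h<\ell$, a point of $X_{h,\ell}$ is in the closure of the two disjoint open sets $X_{h,h}$ and $X_{\ell,\ell}$. Its local ring is then not a domain, so the point is singular. Such points exist, since $X_{0,1}$ is nonempty.
\end{proof}

\begin{thebibliography}{PTW}

\bibitem[BH]{BH} S. Bijakowski and V. Hernandez, \emph{On the geometry of the Pappas-Rapoport models in the (AR) case}, arXiv preprint, February 2023.

\bibitem[CN]{CN} C.-L. Chai and P. Norman, \emph{Singularities of the $\Gamma_0(p)$-level structure}, J. Algebraic Geom. 1 (1992), 251--278.

\bibitem[DCP]{DCP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.

\bibitem[DP]{DP} P. Deligne and G. Pappas, \emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compositio Math. 90 (1994), 59--79.

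\bibitem[Fa]{Fa} G. Faltings, \emph{Explicit resolution of local singularities of moduli-spaces}, J. reine angew. Math. 483 (1997), 183--196.

\bibitem[Fe]{Fe} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. 278 (1983), 461--480.

\bibitem[Fu]{Fu} W. Fulton, \emph{Young tableaux}, Cambridge University Press, 1997.

\bibitem[Gl]{Gl} D. Glassbrenner, \emph{Strong $F$-regularity in images of regular rings}, Proc. Amer. Math. Soc. 124 (1996), 345--353.

\bibitem[G\"o]{Go} U. G\"ortz, \emph{On the flatness of local models for the symplectic group}, Adv. Math. 176 (2003), 89--115.

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France 38 (1989), 119--133.

\bibitem[HR]{HR} T. Haines and T. Richarz, \emph{Normality and Cohen--Macaulayness of parahoric local models}, J. Eur. Math. Soc. 25 (2023), 703--729.

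\bibitem[HSY]{HSY} X. He, F. Schremmer and Q. Yu, \emph{Cohen--Macaulayness of local models via shellability of the admissible set}, arXiv:2603.05875.

\bibitem[Kr]{Kr} N. Kr\"amer, \emph{Local models for ramified unitary groups}, Abh. Math. Sem. Univ. Hamburg 73 (2003), 67--80.

\bibitem[Lan]{Lan} K.-W. Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, Princeton University Press, 2013.

\bibitem[Lo]{Lo} A. C. L\H{o}rincz, \emph{On the collapsing of homogeneous bundles in arbitrary characteristic}, arXiv:2008.08270.

\bibitem[Me]{Me} W. Messing, \emph{The crystals associated to Barsotti--Tate groups: with applications to abelian schemes}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[Pa]{Pa} G. Pappas, \emph{On the arithmetic moduli schemes of PEL Shimura varieties}, J. Algebraic Geom. 9 (2000), 577--605.

\bibitem[PR]{PR} G. Pappas and M. Rapoport, \emph{Local models in the ramified case. II. Splitting models}, Duke Math. J. 127 (2005), 193--250.

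\bibitem[PTW]{PTW} V. Pandey, Y. Tarasova and U. Walther, \emph{On the natural nullcones of the symplectic and general linear groups}, arXiv:2310.01816.

\bibitem[Reg]{Reg} \emph{On Castelnuovo--Mumford regularity of symbolic powers}, arXiv:2612.20514.

\end{thebibliography}

\end{document}
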